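# Mad families of size ℵ₁: existence and extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that $\mathfrak b=\mathfrak s(\mathfrak{pr})=\aleph_1$ implies $\mathfrak a=\aleph_1$. In particular, $\mathrm{non}(\mathcal M)=\aleph_1$ implies $\mathfrak a=\aleph_1$. The theorem contains the recent solution of Roitman's problem as a special case. We also prove it consistent with $\mathfrak c=\aleph_2$ that every almost disjoint family of size $\aleph_1$ extends to a mad family of size $\aleph_1$. This solves a problem of Fuchino, Geschke, Guzmán and Soukup. The extension property is equivalent to a simultaneous Lusin theorem for $\aleph_1$ Borel functions. It follows that the $\omega_1$-Borel hierarchy can collapse to its second level while CH fails.

## 1. Introduction

A set $X$ *hits* $Y$ if $X\cap Y$ is infinite. Otherwise we write $X\perp Y$. For $\mathcal F\subseteq\mathcal P(\omega)$, let $\mathcal F^\perp$ be the ideal of sets that hit no member of $\mathcal F$.

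A family of infinite subsets of $\omega$ is *almost disjoint* (ad) if no member hits another, and *mad* if it is maximal ad. The least size of an infinite mad family is $\mathfrak a$. Let $\mathcal I(\mathcal A)$ be the ideal generated by $\mathcal A$ and the finite sets. An infinite ad family $\mathcal A$ is *tight* if, given countably many sets outside $\mathcal I(\mathcal A)$, one member of $\mathcal I(\mathcal A)$ hits them all. Tight families are mad and remain mad after Cohen forcing [11].

We study two questions. When is there a mad family of size $\aleph_1$? When can every ad family of size $\aleph_1$ be completed to one?

### Existence

The condition $\mathfrak b=\aleph_1$ is necessary, but Shelah [17] showed that it is not sufficient. The best previous theorem in terms of cardinal invariants is Pelayo-Gómez's solution of Roitman's problem [14]: $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$, with a tight witness. Brendle and Raghavan [5] asked whether $\mathfrak b=\mathfrak s=\aleph_1$ suffices. To my knowledge, this was open even under the stronger hypothesis $\mathrm{non}(\mathcal M)=\aleph_1$.

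Say that $\pi\in\omega^\omega$ *shatters* $Y$ if every fibre $\pi^{-1}(i)$, $i\in\omega$, hits $Y$. The partition splitting number $\mathfrak s(\mathfrak{pr})$ (see [15]) is the least size of a family of functions such that every infinite set is shattered by one of them. We have
$$\mathfrak s\le\mathfrak s(\mathfrak{pr})\le\min\{\mathfrak d,\mathrm{non}(\mathcal M),\mathrm{non}(\mathcal N)\}.$$
Indeed, the functions shattering $Y$ form a comeager set, which is also conull for the power of any fully supported probability measure on $\omega$. Moreover, one function shatters all sets that meet almost every interval of a given interval partition.

**Theorem A.** *If $\mathfrak b=\mathfrak s(\mathfrak{pr})=\aleph_1$, then there is a tight mad family of size $\aleph_1$.*

Thus each of the hypotheses $\mathrm{non}(\mathcal M)=\aleph_1$, $\ \mathfrak b=\mathrm{non}(\mathcal N)=\aleph_1$ and $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$. In particular, $\mathfrak c\le\aleph_2$ implies $\mathfrak a\le\mathrm{non}(\mathcal M)$. By [3], "tight" cannot be strengthened to "Shelah–Steprāns" in Theorem A.

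### Extension

Fuchino, Geschke, Guzmán and Soukup [9] introduced $\mathfrak a^+(\aleph_1)$, the number of sets needed to complete an arbitrary ad family of size at most $\aleph_1$. So $\mathfrak a^+(\aleph_1)=\aleph_1$ says that every ad family of size at most $\aleph_1$ lies in a mad family of size at most $\aleph_1$.

They obtained models of $\mathfrak a=\aleph_1<\mathfrak a^+(\aleph_1)$ and of $\mathfrak a^+(\aleph_1)=\aleph_2<\mathfrak c$. Their Problem 4.5 asks whether $\mathfrak a^+(\aleph_1)=\aleph_1<\mathfrak c$ is consistent. Guzmán, Hrušák and Téllez [10] studied this problem further, and to my knowledge it has remained open.

**Theorem B.** *Assume CH. There is a proper, $\omega^\omega$-bounding, cardinal-preserving forcing that forces $\mathfrak a^+(\aleph_1)=\aleph_1$ and $\mathfrak c=\aleph_2$.*

The proof goes through an exact characterization. A compact set $K$ *resolves* a family $\mathcal B$ if $B\cap K$ is clopen in $K$ for every $B\in\mathcal B$. The *simultaneous Lusin principle* is:

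> **(SL)** For every family $\mathcal B$ of at most $\aleph_1$ Borel subsets of $2^\omega$, the space $2^\omega$ is a union of at most $\aleph_1$ compact sets, each resolving $\mathcal B$.

Equivalently, given $\aleph_1$ Borel functions $2^\omega\to\mathbb R$, one can cover $2^\omega$ by $\aleph_1$ compact sets on each of which all the functions are continuous.

**Theorem C.** *The following are equivalent in ZFC.*

1. $\mathfrak a^+(\aleph_1)=\aleph_1$.
2. *Whenever $|\mathcal F|\le\aleph_1$, the ideal $\mathcal F^\perp$ is generated by at most $\aleph_1$ sets.*
3. (SL).

Let $\mathbf\Sigma_2^*$ be the class of unions of at most $\aleph_1$ closed subsets of $2^\omega$, and $\mathbf\Pi^*_2$ the class of their complements. Brendle, Larson and Todorčević [4] raised the question whether $\mathbf\Pi_2^*=\mathbf\Sigma_2^*$ is consistent with $\neg$CH; see also Miller [13]. Ciesielski and Pawlikowski [7] showed that the equality fails in the Sacks model. We answer the question positively.

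**Corollary D.** *It is consistent with $\mathfrak c=\aleph_2$ that $\mathbf\Pi_2^*=\mathbf\Sigma_2^*$, and that every $\omega_1$-Borel set and every projective subset of $2^\omega$ is a union of at most $\aleph_1$ compact sets.*

Throughout, "almost all" means "all but finitely many".

## 2. Proof of Theorem A

Assume $\mathfrak b=\mathfrak s(\mathfrak{pr})=\aleph_1$. As in [14], the sets we construct have two ordinal parameters, and the second controls a diagonalization against countably many earlier sets. The closure argument in Step 3 also follows [14]. We replace the interval reservations of that paper, whose usefulness depends on domination, by towers. These allow countably many requirements to secure almost disjointness from $\aleph_1$ earlier sets.

Fix an unbounded, $\le^*$-increasing sequence $\langle f_\xi:\xi<\omega_1\rangle$ of strictly increasing functions with $f_\xi(m)>m$. For every $h\in\omega^\omega$ we have $f_\xi\not\le^*h$ for all sufficiently large $\xi$. Put
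$$i^\delta_0=0,\qquad i^\delta_{k+1}=f_\delta(i^\delta_k),\qquad I^\delta_k=[i^\delta_k,i^\delta_{k+1}).$$

**Lemma 2.1.** *Let $\mathcal Z_0\subseteq\mathcal Z_1\subseteq\cdots$ be finite families of infinite sets. For all sufficiently large $\delta$, there are infinitely many $k$ such that $I^\delta_k$ meets every member of $\mathcal Z_k$.*

*Proof.* Take an increasing $h$ such that $[m,h(m))$ meets every member of $\mathcal Z_m$. Suppose the conclusion fails for $\delta$. Since $i^\delta_k\ge k$, we have $i^\delta_{k+1}<h(i^\delta_k)$ for almost all $k$. For large $k$ and $m\in I_k^\delta$,
$$f_\delta(m)\le i^\delta_{k+2}<h(h(i^\delta_k))\le h(h(m)).$$
So $f_\delta\le^*h\circ h$, which holds for only boundedly many $\delta$. ∎

**Lemma 2.2.** *There are functions $\pi_\alpha$, $\alpha<\omega_1$, such that any countably many infinite sets are shattered by a single $\pi_\alpha$.*

*Proof.* Let $\Pi$ witness $\mathfrak s(\mathfrak{pr})=\aleph_1$. For each $\pi\in\Pi$ and $\delta<\omega_1$, take the function with constant value $\pi(k)$ on $I^\delta_k$. Given infinite sets $Z_l$, $l\in\omega$, Lemma 2.1 gives $\delta$ and an infinite $W$ such that each $Z_l$ meets $I^\delta_k$ for almost all $k\in W$. Use this $\delta$ and a $\pi\in\Pi$ that shatters $W$. ∎

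Let $\Delta_k=\{(k,i):i\le k\}$ and $\Delta=\bigcup_k\Delta_k$. The first part of the next proof gives a form of Raghavan's bound for the density zero ideal [15].

**Lemma 2.3.** *There is a $\subseteq^*$-increasing sequence $\langle T_\xi:\xi<\omega_1\rangle$ of subsets of $\Delta$ such that every infinite subset of $\Delta$ hits some $T_\xi$, and each $D_\xi=T_{\xi+1}\setminus T_\xi$ meets almost every $\Delta_k$.*

*Proof.* Call $X\subseteq\Delta$ *thin* if $|X\cap\Delta_k|/(k+1)\to0$. The thin sets form an ideal, and any countably many thin sets are almost contained in one thin set.

Regard the values of each $\pi_\alpha$ as codes for the pairs $(n,v)$ with $0\le v<n$. Let $U_{\alpha,\xi}$ consist of the $(k,i)\in\Delta$ such that, for $(n,v)=\pi_\alpha(k)$,
$$k\le f_\xi(n)\quad\text{and}\quad i\equiv v\pmod n.$$
A nonempty $k$-th column of this set has relative size at most $1/n+1/(k+1)$, where $f_\xi(n)\ge k$. So $U_{\alpha,\xi}$ is thin.

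Let $X\subseteq\Delta$ be infinite. For each $n\ge1$ choose $v_n<n$ such that
$$W_n=\{k:(k,i)\in X\text{ for some }i\equiv v_n \ (\mathrm{mod}\ n)\}$$
is infinite. Let $\pi_\alpha$ shatter every $W_n$. Choose $h(n)\in W_n$ with $h(n)\ge n$ and $\pi_\alpha(h(n))=(n,v_n)$. If $f_\xi\not\le^*h$, then $U_{\alpha,\xi}$ hits $X$.

Enumerate the sets $U_{\alpha,\xi}$ as $\langle U_\xi:\xi<\omega_1\rangle$. Let $T_0=\emptyset$. Obtain $T_{\xi+1}$ from $T_\xi\cup U_\xi$ by adding one point of each nonempty $\Delta_k\setminus T_\xi$. At limits take a thin set almost containing all earlier ones. Every $T_\xi$ is thin, so $\Delta_k\setminus T_\xi\ne\emptyset$ for almost all $k$. ∎

### The construction

Partition $\omega_1$ into stationary sets $S_\alpha$, $\alpha<\omega_1$. For $\delta\in S_\alpha$ define a finite-to-one map $\rho_\delta:\omega\to\Delta$ by
$$\rho_\delta(m)=(k,\min\{\pi_\alpha(m),k\})\qquad(m\in I^\delta_k).$$
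Put $T^\delta_\xi=\rho_\delta^{-1}[T_\xi]$ and $D^\delta_\xi=\rho_\delta^{-1}[D_\xi]$. For fixed $\delta$, the sets $T^\delta_\xi$ are $\subseteq^*$-increasing, and every infinite subset of $\omega$ hits one of them. Also
$$D^\delta_\xi\perp D^\delta_\eta\quad(\xi\ne\eta),\qquad D^\delta_\xi\perp T^\delta_\eta\quad(\xi\ge\eta).\tag{2.1}$$

Fix a partition $\{B_n:n\in\omega\}$ of $\omega$ into infinite sets. By recursion on $\delta$ we define $A_{\delta,\xi}$ for all $\xi<\omega_1$. At stage $\delta$, enumerate in type $\omega$ the sets
$$\omega\setminus B_n,\qquad \omega\setminus A_{\tau,\xi},\qquad T^\tau_\delta\qquad(n\in\omega;\ \tau,\xi<\delta).\tag{2.2}$$
Let $F^\delta_n$ be the intersection of the first $n+1$ of them. Put
$$A_{\delta,\xi}=D^\delta_\xi\cap\bigcup_{n}\bigl(F^\delta_n\cap[0,f_\xi(n))\bigr).$$
Let $\mathcal A$ consist of the $B_n$ and those $A_{\delta,\xi}$ that are infinite.

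**$\mathcal A$ is ad.** Each $A_{\delta,\xi}$ is almost contained in every set in (2.2). Hence it is almost disjoint from each $B_n$, and from $A_{\tau,\zeta}$ when $\tau,\zeta<\delta$. If $\tau<\delta\le\zeta$, then $A_{\delta,\xi}\subseteq^*T^\tau_\delta$ and $A_{\tau,\zeta}\subseteq D^\tau_\zeta$, so (2.1) applies. Sets with the same first index are also almost disjoint by (2.1).

**$\mathcal A$ is tight.** Let $Y_j\notin\mathcal I(\mathcal A)$ for $j\in\omega$.

*Step 1.* There is a countable family $\mathcal Z$ of infinite sets such that
$$\text{for all }j\text{ and }B\in\mathcal I(\mathcal A),\text{ some }Z\in\mathcal Z\text{ satisfies }Z\subseteq Y_j\text{ and }Z\perp B.\tag{2.3}$$
If $Y_j$ hits infinitely many members of $\mathcal A$, include its intersections with $\aleph_0$ of them. Otherwise include $Y_j$ minus the finitely many members it hits. Fix $\alpha$ such that $\pi=\pi_\alpha$ shatters every member of $\mathcal Z$.

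*Step 2.* We choose $\eta(\tau)<\omega_1$ by recursion on $\tau<\omega_1$ so that
$$Z\cap\pi^{-1}(i)\cap\bigcap_{\tau\in e}T^\tau_{\eta(\tau)}\ \text{ is infinite}\tag{2.4}$$
for all $Z\in\mathcal Z$, $i\in\omega$ and finite $e\subseteq\omega_1$.

At step $\tau$, take for each pair $(Z,i)$ an infinite subset of $Z\cap\pi^{-1}(i)$ almost contained in every $T^\sigma_{\eta(\sigma)}$, $\sigma<\tau$. Each of these countably many subsets hits $T^\tau_\eta$ for all large $\eta$. Let $\eta(\tau)$ work for all of them.

*Step 3.* For finite $e\subseteq\omega_1$ and $n\in\omega$, put
$$E_{e,n}=\bigcap_{\tau\in e}T^\tau_{\eta(\tau)}\setminus\Bigl(\bigcup_{\tau,\xi\in e}A_{\tau,\xi}\cup\bigcup_{l\le n}B_l\Bigr).$$
By (2.3) and (2.4), every set $Y_j\cap\pi^{-1}(i)\cap E_{e,n}$ is infinite. Lemma 2.1 gives $\theta(e,n)<\omega_1$ such that, for each $\delta\ge\theta(e,n)$, there are infinitely many $k$ for which $I^\delta_k$ meets these sets for all $i,j\le k$.

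Since $S_\alpha$ is stationary, there is $\delta\in S_\alpha$ such that $\eta(\tau)<\delta$ and $\theta(e,n)<\delta$ for all $\tau<\delta$, all finite $e\subseteq\delta$ and all $n$.

For $\tau<\delta$ we have $T^\tau_{\eta(\tau)}\subseteq^*T^\tau_\delta$. So each $F^\delta_n$ almost contains some $E_{e,n'}$ with $e\subseteq\delta$. We can therefore choose $k_n\ge n$ such that
$$I^\delta_{k_n}\cap Y_j\cap\pi^{-1}(i)\cap F^\delta_n\ne\emptyset\qquad(i,j\le k_n).\tag{2.5}$$

*Step 4.* Choose $\xi$ such that $f_\xi(n)>\max I^\delta_{k_n}$ for infinitely many $n$. Fix $j$, and take any sufficiently large such $n$. Then $j\le k_n$, and $(k_n,i)\in D_\xi$ for some $i\le k_n$. A point $m$ of the set in (2.5) satisfies $\rho_\delta(m)=(k_n,i)$, lies in $F^\delta_n$, and is below $f_\xi(n)$. Hence $m\in A_{\delta,\xi}\cap Y_j$, and $m\ge n$.

So $A_{\delta,\xi}$ hits every $Y_j$. Thus $\mathcal A$ is tight, and in particular mad. It is infinite and has size at most $\aleph_1$, so its size is $\aleph_1$. This proves Theorem A. ∎

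## 3. Proof of Theorem C

We use the following weakening of statement (2) of Theorem C.

> **(W)** Whenever $|\mathcal F|\le\aleph_1$, there is $\mathcal Y\subseteq\mathcal F^\perp$ of size at most $\aleph_1$ such that every infinite member of $\mathcal F^\perp$ hits a member of $\mathcal Y$.

The next lemma is essentially from [10].

**Lemma 3.1.** *$\mathfrak a^+(\aleph_1)=\aleph_1$ if and only if $\mathfrak a=\aleph_1$ and (W) holds.*

*Proof.* Both sides imply $\mathfrak a=\aleph_1$, so assume this.

First, for any $B\subseteq\omega$ and countable $\mathcal C$, the ideal $\mathcal P(B)\cap\mathcal C^\perp$ has a maximal ad subfamily of size at most $\aleph_1$. To see this, disjointify the traces of $\mathcal C$ on $B$ and discard the finite pieces. If finitely many pieces remain, the claim is trivial. Otherwise, after finite changes, they partition $B$. After finite changes, countably many members of a mad family of size $\aleph_1$ also partition $\omega$. Transfer its other members by a bijection matching the two partitions.

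Next, let $\mathcal F=\{B_\alpha:\alpha<\omega_1\}$. Choose such a maximal family $\mathcal A_\alpha$ in $\mathcal P(B_\alpha)\cap\{B_\beta:\beta<\alpha\}^\perp$. Then $\mathcal A(\mathcal F)=\bigcup_\alpha\mathcal A_\alpha$ is ad. If $\alpha$ is least such that $X$ hits $B_\alpha$, then $X$ hits a member of $\mathcal A_\alpha$. So $\mathcal A(\mathcal F)^\perp=\mathcal F^\perp$.

If $\mathfrak a^+(\aleph_1)=\aleph_1$, the sets added to complete $\mathcal A(\mathcal F)$ witness (W). Conversely, if $\mathcal F$ is ad and $\mathcal Y$ witnesses (W), then $\mathcal F\cup\mathcal A(\mathcal Y)$ is mad. ∎

**(3) implies (2).** Identify $2^\omega$ with $\mathcal P(\omega)$. For $A\in\mathcal F$ put
$$B_{A,n}=\{X:X\cap A\subseteq n\},\qquad B_A=\bigcup_nB_{A,n}.$$
Suppose $K$ resolves all these sets. Then $K'=K\cap\mathcal F^\perp=K\cap\bigcap_AB_A$ is compact. For each $A$, the sets $B_{A,n}$ form an increasing, relatively open cover of $K'$, so one of them contains $K'$. Hence $\bigcup K'\in\mathcal F^\perp$. As $K$ ranges over a cover given by (SL), the sets $\bigcup K'$ generate $\mathcal F^\perp$.

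**(2) implies (1).** Applying (2) to the columns of $\omega\times\omega$ gives $\mathfrak d=\aleph_1$. So $\mathfrak a=\aleph_1$ by [14] or Theorem A. Now apply Lemma 3.1.

**(1) implies (3).** We have (W) and $\mathfrak b\le\mathfrak a=\aleph_1$. Fix an unbounded family $\{f_\xi:\xi<\omega_1\}$ of increasing functions.

First let $\mathcal C$ be a family of at most $\aleph_1$ closed sets. For $C\in\mathcal C$, let $E_C$ be the set of minimal $s\in2^{<\omega}$ with $[s]\cap C=\emptyset$. Put
$$A_{C,\xi}=\{t\in2^{<\omega}:\exists s\in E_C\ (s\subseteq t\text{ and }|t|\le f_\xi(|s|))\}.$$
Every branch of $2^{<\omega}$ is almost disjoint from every $A_{C,\xi}$. Apply (W) to the family of all $A_{C,\xi}$, on the countable set $2^{<\omega}$, and obtain $\mathcal Y$. Every branch hits some $Y\in\mathcal Y$, so the compact sets
$$K_Y=\{x\in2^\omega:\text{every }x{\restriction}n\text{ has an extension in }Y\}$$
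cover $2^\omega$.

For given $C$ and $Y$, only finitely many $s\in E_C$ have an extension in $Y$. Otherwise choose $s_n\in E_C$ with $|s_n|\ge n$, and $t_n\in Y$ extending $s_n$. Some $f_\xi$ satisfies $f_\xi(n)\ge|t_n|$ infinitely often. Then $Y$ hits $A_{C,\xi}$, a contradiction.

So $K_Y\setminus C$ is the trace on $K_Y$ of finitely many cones $[s]$. Hence $K_Y$ resolves $\mathcal C$, and (SL) holds for closed sets.

Apply this to the singletons of a countable dense set $Q\subseteq2^\omega$. Each $K_Y\setminus Q$ is then compact. Thus $2^\omega\setminus Q\cong\omega^\omega$ is a union of $\aleph_1$ compact sets. So is every Borel set, being empty or a continuous image of $\omega^\omega$.

Given $\mathcal B$ as in (SL), write each $B\in\mathcal B$ and its complement in this way. If $K$ resolves all the compact pieces, then both $K\cap B$ and $K\setminus B$ are open in $K$. This proves (SL), and Theorem C. ∎

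**Proof of Corollary D from Theorems B and C.** Assume (SL). If $K$ resolves the closed sets $C_\alpha$, $\alpha<\omega_1$, then $K\setminus\bigcup_\alpha C_\alpha$ is compact. So $\mathbf\Sigma^*_2$ is closed under complements. It is also closed under unions of size $\aleph_1$ and under continuous images. Hence it contains all $\omega_1$-Borel sets and all projective sets. ∎

## 4. A forcing that adds a resolving compact set

We use a lim-inf creature forcing with halving, in the sense of Rosłanowski and Shelah [16]. Lemma 4.1 adapts the pure decision argument of Kellner and Shelah [12]. Lemma 4.2 is a polarized partition theorem of the kind proved in [8] and [18].

We measure largeness on an Ackermann scale. This leaves enough room for a single generic to parametrize a condition of an entire iteration (Lemma 5.2).

### Definitions

Put $N(x)=2^{x^2}$. By Ramsey's theorem, fix a strictly increasing $R:\omega\to\omega$ with $R(x)>2x$ and the following property. For $1\le r\le x$, every colouring of the $r$-subsets of an $R(x)$-element set with $2^{N(x)}$ colours has a homogeneous set of size $x$.

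Writing $\Phi^{(t)}$ for the $t$-th iterate, define
$$\Phi_0=R,\qquad\Phi_{n+1}(x)=\Phi_n^{(2^{N(x)})}(x).$$
These functions are strictly increasing, and
$$\Phi_{n+1}\ge\Phi_n\circ\Phi_n\ge R\circ\Phi_n\ge2\Phi_n.\tag{4.1}$$

A *rate* is a nondecreasing unbounded $w\in\omega^\omega$. Its *scale* $c$ is given by
$$c_{-1}=c_0=1,\qquad c_{k+1}=\Phi_{w(k)}(c_k)\quad(k\ge0).$$

Fix $w$ and a sequence $r$ with $1\le r_k\le c_k$. A *$k$-creature* is a pair $(A,d)$ with $A\subseteq c_{k+1}$, $|A|\ge r_k$ and $c_k\le d<\omega$. It is *$n$-large* if $|A|\ge\Phi_n(d)$.

A condition in $\mathbb Q(w,r)$ is a sequence $p$ of $k$-creatures $p(k)=(A^p_k,d^p_k)$, $k\in\omega$, such that for each $n$ almost all $p(k)$ are $n$-large. We put $q\le p$ if $A^q_k\subseteq A^p_k$ and $d^q_k\ge d^p_k$ for all $k$. The weakest condition is $\langle(c_{k+1},c_k):k\in\omega\rangle$.

Finitely many $d_k$ can always be raised freely. This gives the following fact.

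> $(*)$ If $A^q_k\subseteq A^p_k$ for all $k$, and $d^q_k\ge d^p_k$ for almost all $k$, then every extension of $q$ is compatible with $p$. Hence $q$ forces everything that $p$ forces.

Write $q\le_np$ if $q\le p$ and, whenever $q(k)\ne p(k)$, we have $k\ge n$ and $q(k)$ is $n$-large. These relations are transitive and become stronger as $n$ grows. If $p_{n+1}\le_np_n$ for all $n\ge n_0$, then each coordinate stabilizes. The limit $q$ is a condition with $q\le_np_n$ for all $n\ge n_0$. We call this *fusion*.

Put
$$\mathrm{pos}(p,k)=\prod_{i<k}[A^p_i]^{r_i},\qquad[p]=\prod_{i<\omega}[A^p_i]^{r_i}.$$
Since $i<c_i$,
$$\sum_{k\le i}|\mathrm{pos}(p,k)|\le(i+1)2^{ic_i}\le N(c_i).\tag{4.2}$$

For $s\in\mathrm{pos}(p,k)$, obtain $p\wedge s$ by replacing $A^p_i$ with $s_i$ for $i<k$. For fixed $k$, these conditions are predense below $p$. The forcing adds a new real $\dot g\in\prod_k[c_{k+1}]^{r_k}$, and $p\wedge s$ forces $\dot g{\restriction}k=s$.

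Say that $p$ *reads* a name $\tau$ if, for some $k$, every $p\wedge s$ with $s\in\mathrm{pos}(p,k)$ decides $\tau$.

**Lemma 4.1.** *For every $p$, every $n$ and every name $\tau$ for a ground-model object, some $q\le_np$ reads $\tau$.*

*Proof.* Fix $K\ge n$ such that $p(i)$ is $(n+2)$-large for all $i\ge K$.

*Part 1: halving.* We construct $q\le p$ such that $q$ agrees with $p$ below $K$, every $q(i)$ with $i\ge K$ is $(n+1)$-large, and the following holds.

> $(\dagger)$ Let $k\ge K$ and $s\in\mathrm{pos}(q,k)$. If some $u\le q\wedge s$ decides $\tau$ and has $|A^u_i|\ge d^q_i$ for all $i\ge k$, then $q\wedge s$ decides $\tau$.

List $\bigcup_{k\ge K}\mathrm{pos}(p,k)$ without repetition as $\langle s^j:j\in\omega\rangle$. Let $h(j,i)$ be the number of $j'\ge j$ with $|s^{j'}|\le i$. Call an $i$-creature $(A,d)$ *$m$-safe at time $j$* if
$$|A|\ge\Phi_m^{(2^{h(j,i)})}(d).$$
An $m$-safe creature is $m$-large. By (4.2), an $(m+1)$-large creature is $m$-safe at all times.

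We build $p=p_0\ge p_1\ge\cdots$. Step $j$ changes only coordinates $i\ge|s^j|$, and it obeys this rule:

> For $i\ge K$ and $m\le n+j+1$, if $p_j(i)$ is $m$-safe at time $j$, then $p_{j+1}(i)$ is $m$-safe at time $j+1$.

In particular, all coordinates $i\ge K$ stay $(n+1)$-safe.

At step $j$, write $s=s^j$, $k=|s|$ and $p_j(i)=(A_i,d_i)$. If $s\notin\mathrm{pos}(p_j,k)$, change nothing. Otherwise, for $i\ge k$, let $m_i\le n+j+1$ be largest such that $p_j(i)$ is $m_i$-safe at time $j$. Put
$$e_i=\Phi_{m_i}^{(2^{h(j+1,i)})}(d_i).$$
Here $h(j+1,i)=h(j,i)-1$. So $(A_i,e_i)$ is $m_i$-safe at time $j+1$, and so is every $(B,d_i)$ with $|B|\ge e_i$.

*Case 1: some $u\le p_j\wedge s$ decides $\tau$ and has $|A^u_i|\ge e_i$ for all $i\ge k$.* Choose $\ell\ge k$ such that $u(i)$ is $(n+j+2)$-large for all $i\ge\ell$. Set $p_{j+1}(i)=(A^u_i,d_i)$ for $k\le i<\ell$, and $p_{j+1}(i)=u(i)$ for $i\ge\ell$. By $(*)$, the condition $p_{j+1}\wedge s$ decides $\tau$.

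*Case 2: there is no such $u$.* Set $p_{j+1}(i)=(A_i,e_i)$ for all $i\ge k$. This is a condition by (4.1), since $e_i\le\Phi_{n+j+2}(d_i)$.

Both cases obey the rule. Each coordinate changes only finitely often; let $q$ be the limit. Given $m$, take $j\ge m$. Almost all $p_j(i)$ are $m$-safe at time $j$, and they remain $m$-safe. So $q$ is a condition.

To verify $(\dagger)$, let $s=s^j$. If Case 2 had occurred at step $j$, then $d^q_i\ge e_i$ for all $i\ge k$, and the condition $u$ in $(\dagger)$ would have witnessed Case 1. So Case 1 occurred, and $q\wedge s$ decides $\tau$.

*Part 2: homogenizing.* For $i\ge K$, let $b_i$ be largest with $R(b_i)\le|A^q_i|$. If $q(i)$ is $(m+1)$-large, then $b_i\ge\Phi_m(d^q_i)\ge c_i$ by (4.1). Hence replacing any of the sets $A^q_i$, $i\ge K$, by subsets of size $b_i$ gives a condition $\le_np$.

For $k\ge K$, call $s\in\mathrm{pos}(q,k)$ *good* if $q\wedge s$ decides $\tau$, and *bad* otherwise. Extensions of good sequences are good.

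Fix $\ell>K$, and let $\chi_\ell:\mathrm{pos}(q,\ell)\to2$ record goodness. For $i=\ell-1,\dots,K$ in turn, colour $v\in[A^q_i]^{r_i}$ by the function $s\mapsto\chi_{i+1}(s^\frown v)$ on $\mathrm{pos}(q,i)$. There are at most $2^{N(c_i)}$ colours. Choose a homogeneous $B^\ell_i\subseteq A^q_i$ of size $b_i$, and let $\chi_i$ be its colour. On
$$\mathrm{pos}(q,K)\times\prod_{K\le i<\ell}[B^\ell_i]^{r_i},$$
goodness now depends only on the first $K$ coordinates. If for some $\ell$ all these sequences are good, then shrinking $q$ to the sets $B^\ell_i$ proves the lemma.

Otherwise, one $t\in\mathrm{pos}(q,K)$ has only bad extensions in this product for infinitely many $\ell$. By König's lemma, there are $B_i\subseteq A^q_i$ of size $b_i$, for $i\ge K$, such that all finite extensions of $t$ through the sets $[B_i]^{r_i}$ are bad.

Shrink $q\wedge t$ to the $B_i$, and extend the result to a condition $u$ deciding $\tau$. Choose $k\ge K$ such that $|A^u_i|\ge d^u_i\ge d^q_i$ for all $i\ge k$, and take $s\in\mathrm{pos}(u,k)$. Then $u\wedge s$ and $(\dagger)$ show that $s$ is good, a contradiction. ∎

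By fusion, we can read all values of a name for a function in $\omega^\omega$. We can also read all ordinal names in a countable elementary submodel, taking each step inside that model. So $\mathbb Q(w,r)$ is $\omega^\omega$-bounding and proper. It has size $\mathfrak c$.

**Lemma 4.2.** *For every Borel $B\subseteq\prod_k[c_{k+1}]^{r_k}$, every $p$ and every $n$, there is $q\le_np$ such that $B\cap[q]$ is clopen in $[q]$.*

*Proof.* The sets with this property include the clopen sets and are closed under complements. Suppose that each $B_i$ has the property and $B=\bigcup_iB_i$. By fusion, find $p'\le_np$ and clopen sets $C_i$ with $B_i\cap[p']=C_i\cap[p']$ for all $i$.

Let $\tau$ name the least $i$ with $\dot g\in C_i$, or $\omega$ if there is none. Let $q\le_np'$ read $\tau$ at level $k$.

If a condition $u$ forces $\dot g$ into a clopen set, then $[u]$ is contained in that set: consider $u\wedge(z{\restriction}\ell)$ for $z\in[u]$ and large $\ell$. So for each $s\in\mathrm{pos}(q,k)$, the set $[q\wedge s]$ is either contained in one $C_i$ or disjoint from all of them. ∎

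Let $\mathbb Q_w=\mathbb Q(w,\langle c_k:k\in\omega\rangle)$. For $H\in\prod_k[c_{k+1}]^{c_k}$ put
$$\mathrm{box}(H)=\prod_k[H_k]^{c_{k-1}}\ \subseteq\ X_w=\prod_k[c_{k+1}]^{c_{k-1}}.$$

**Corollary 4.3.** *If $g$ is the $\mathbb Q_w$-generic real over $V$, then $\mathrm{box}(g)$ resolves all Borel subsets of $X_w$ coded in $V$. This remains true in every further forcing extension.*

*Proof.* Given $p\in\mathbb Q_w$ and $B$, apply Lemma 4.2 with $r_k=c_{k-1}$. We get $q\le_0p$ and a clopen $C$ with $B\cap[q]=C\cap[q]$. Every changed creature is $0$-large, so its set has size at least $c_k$. Thus $q\in\mathbb Q_w$.

In $\mathbb Q_w$, the condition $q$ forces $\mathrm{box}(\dot g)\subseteq\prod_k[A_k^q]^{c_{k-1}}$. The statement that $B$ and $C$ agree on this product is $\mathbf\Pi^1_1$, hence absolute. The corollary follows by density. ∎

## 5. The iteration

We use these standard facts about countable support iterations of proper forcings [1, 2].

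* The iteration is proper. It is $\omega^\omega$-bounding if all iterands are.
* No new reals appear at limit stages of uncountable cofinality.
* Over an intermediate extension, the remaining forcing is equivalent to the countable support iteration of the remaining iterands.
* Under CH, an iteration of length $\omega_2$ with iterands of size $\mathfrak c$ has the $\aleph_2$-c.c., and CH holds at every stage below $\omega_2$.

Let $\langle w_\xi:\xi<\gamma\rangle$ be a ground-model sequence of rates, with scales $c^\xi$. Let $\mathbb P_\gamma$ be the countable support iteration of the forcings $\mathbb Q_{w_\xi}$, each computed at its own stage. Denote the generic reals by $g_\xi$.

For finite $E\subseteq\gamma$, write $q\le_{E,n}p$ if $q\le p$ and $q{\restriction}\xi\Vdash q(\xi)\le_np(\xi)$ for all $\xi\in E$. Suppose that $p_{n+1}\le_{E_n,n}p_n$, where the $E_n$ increase and their union is $\bigcup_n\mathrm{supp}(p_n)$. Then the coordinatewise fusions form a common extension of the $p_n$, by induction on the coordinate. This is the usual fusion lemma [2].

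**Lemma 5.1.** *Let $\beta\le\gamma$, $p\in\mathbb P_\beta$, $E\subseteq\beta$ finite and $n\in\omega$. Let $\tau$ be a $\mathbb P_\beta$-name for a ground-model object. There are $q\le_{E,n}p$, $k\in\omega$ and a finite function $\sigma$ such that*
$$q\Vdash\tau=\sigma(\langle\dot g_\xi{\restriction}k:\xi\in E\rangle).$$

*Proof.* We use induction on $|E|$. If $E=\emptyset$, decide $\tau$.

Otherwise let $\eta=\max E$. By density, there is a $\mathbb P_{\eta+1}$-name $\dot t$ such that $p{\restriction}(\eta+1)$ forces the following: $\dot t$ is a ground-model condition of $\mathbb P_\beta$ below $p$, it decides $\tau$, and $\dot t{\restriction}(\eta+1)$ lies in the generic filter.

In the $\mathbb P_\eta$-extension, Lemma 4.1 gives a $\le_n$-extension of $p(\eta)$ that reads $\dot t$. The finite table by which it does so is a ground-model object. Apply the induction hypothesis to a name for this table, with $p{\restriction}\eta$ and $E\cap\eta$. We obtain $q'\le_{E,n}p{\restriction}(\eta+1)$ forcing that $\dot t$ is a fixed finite function of $\langle\dot g_\xi{\restriction}k:\xi\in E\rangle$, for some $k$.

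Extend $q'$ to $q\in\mathbb P_\beta$ by following $\dot t$ at the coordinates above $\eta$. The support is countable because $\dot t$ has only finitely many possible values below $q'$. Then $q\le_{E,n}p$, and $q$ forces that $\dot t$ lies in the generic filter. So $q$ forces that $\tau$ has the value decided by $\dot t$. ∎

The next lemma is the main step. Call a set $\mathcal W$ of rates *coinitial* if for every rate $u$ there is $w\in\mathcal W$ with $w\le^*u$.

**Lemma 5.2.** *Let $\mathcal W$ be coinitial, let $p\in\mathbb P_\gamma$, and let $\dot x$ name an element of $2^\omega$. There are $w\in\mathcal W$, with scale $c$, and a continuous $\varphi:X_w\to2^\omega$ such that for every $H\in\prod_j[c_{j+1}]^{c_j}$, some $q_H\le p$ forces*
$$\dot x\in\varphi[\mathrm{box}(H)].$$

*Proof.* *Step 1: reading the condition and the name.* Build a fusion sequence $p_{n+1}\le_{E_n,n}p_n$ below $p$, with the usual bookkeeping of supports. At step $n$, apply Lemma 5.1 to $\dot x(n)$. For each $\xi\in E_n$, also apply it in $\mathbb P_\xi$, with $E_n\cap\xi$, to these two names:

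* the first $n$ creatures of $p_n(\xi)$;
* the least $\ell$ such that $p_n(\xi)(k)$ is $n$-large for all $k\ge\ell$.

Let $q$ be the fusion and $S=\bigcup_nE_n$. Put
$$\Omega=\prod_{\xi\in S}\prod_k[c^\xi_{k+1}]^{c^\xi_k},\qquad \dot{\mathbf g}=\langle\dot g_\xi:\xi\in S\rangle.$$
A $\le_n$-extension preserves the first $n$ creatures and preserves $n$-largeness. So the ground model contains the following objects.

(a) A continuous $f:\Omega\to2^\omega$ with $q\Vdash\dot x=f(\dot{\mathbf g})$.

(b) For $\xi\in S$ and $k\in\omega$, a function $\Gamma_{\xi,k}$ from $\Omega$ to the $k$-creatures of $\mathbb Q_{w_\xi}$, with $q\Vdash q(\xi)(k)=\Gamma_{\xi,k}(\dot{\mathbf g})$. The value $\Gamma_{\xi,k}(y)$ depends on only finitely many entries $y_\eta(i)$, all with $\eta<\xi$. (Irrelevant table entries are filled with an arbitrary creature.)

(c) Integers $\ell(\xi,n)$, nondecreasing in $n$, such that $q$ forces $q(\xi)(k)$ to be $n$-large for all $k\ge\ell(\xi,n)$.

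*Step 2: choosing the scale.* Choose $w\in\mathcal W$ so slow that, for every $\xi\in S$,
$$k\ge\ell\bigl(\xi,\,w(c^\xi_{k+1})+1\bigr)\quad\text{for almost all }k.\tag{5.1}$$
For one $\xi$, this holds for all rates eventually below a suitable rate. Countably many rates have a common eventual lower bound that is a rate. So $w$ exists. Let $c$ be its scale.

Choose pairwise disjoint infinite arithmetic progressions $J_\xi\subseteq\omega\setminus\{0\}$ for $\xi\in S$. Say that $j\ge1$ *fits* a creature $(A,d)$ if
$$d\le c_{j-1}\quad\text{and}\quad c_{j+1}\le|A|.$$
If $j$ fits a $k$-creature of $\mathbb Q_{w_\xi}$, then $c^\xi_k\le c_{j-1}<c^\xi_{k+1}$. So $j$ and $\xi$ determine $k$.

**Claim.** *The condition $q$ forces that, for each $\xi\in S$ and almost all $k$, some $j\in J_\xi$ fits $q(\xi)(k)$.*

Let $D$ be the common difference of $J_\xi$. For large $k$, write $q(\xi)(k)=(A,d)$ and $m=w(c^\xi_{k+1})$. By (5.1), this creature is $(m+1)$-large. Also $2^{N(d)}\ge D+2$. Let $l$ be greatest with $c_l<d$. By induction on $t\le D+2$,
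$$c_{l+t}\le\Phi_m^{(t)}(d)\le\Phi_{m+1}(d)\le|A|.$$
For the inductive step, note that $l+t\le c_{l+t}\le|A|\le c^\xi_{k+1}$, so $w(l+t)\le m$.

Thus all $D$ integers in $[l+2,l+D+1]$ fit. Since $l$ tends to infinity with $k$, one of them lies in $J_\xi$ when $k$ is large. This proves the claim.

For a creature of $\mathbb Q_{w_\xi}$, call the least $j\in J_\xi$ that fits it its *$\xi$-slot*, if there is one. Let $e_A:|A|\to A$ denote the increasing enumeration of $A$.

*Step 3: defining $\varphi$.* Given $z\in X_w$, define $y=\psi(z)\in\Omega$ by recursion on $\xi\in S$. By (b), the earlier coordinates determine $(A,d)=\Gamma_{\xi,k}(y)$.

* If $(A,d)$ has $\xi$-slot $j$, let $y_\xi(k)$ be the image under $e_A$ of the first $c^\xi_k$ elements of $z_j$. This makes sense because $c^\xi_k\le d\le c_{j-1}=|z_j|$ and $z_j\subseteq c_{j+1}\le|A|$.
* If it has no $\xi$-slot, let $y_\xi(k)$ consist of the first $c^\xi_k$ elements of $A$.

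By induction on $\xi$, each $y_\xi(k)$ is a locally constant function of $z$. So $\psi$ is continuous. Put $\varphi=f\circ\psi$.

*Step 4: defining $q_H$.* Given $H$, let $H^-_j$ be $H_j$ without its last $c_{j-1}$ elements. For $\xi\in S$, let $q_H(\xi)$ name the following modification of $q(\xi)$. In each creature $q(\xi)(k)=(A,d)$, keep $d$. If the creature has $\xi$-slot $j$, replace $A$ by $e_A[H^-_j]$. Otherwise replace $A$ by its first $c^\xi_k$ elements.

In the first case the new set has size $c_j-c_{j-1}\ge c_{j-1}\ge c^\xi_k$, so the result is a $k$-creature. If moreover $w(j-1)\ge n+1$, then (4.1) gives
$$c_j-c_{j-1}\ge\Phi_n(c_{j-1})\ge\Phi_n(d).$$
By the claim, slots exist for almost all $k$, and they tend to infinity with $k$. These statements concern only the $\mathbb P_\xi$-extension, so $q{\restriction}\xi$ forces that $q_H(\xi)$ is a condition below $q(\xi)$. Hence $q_H\le q$.

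*Step 5: verification.* Work in an extension by a generic filter containing $q_H$. Distinct pairs $(\xi,k)$ receive distinct slots, because the $J_\xi$ are disjoint and $j,\xi$ determine $k$.

Suppose $q(\xi)(k)=(A,d)$ has $\xi$-slot $j$. Then $e_A^{-1}[g_\xi(k)]$ is a subset of $H^-_j$ of size $c^\xi_k$. Add elements of $H_j\setminus H_j^-$ to obtain $z_j\in[H_j]^{c_{j-1}}$ having this subset as an initial segment. For unused $j$, choose $z_j\in[H_j]^{c_{j-1}}$ arbitrarily.

Then $z\in\mathrm{box}(H)$. By (b) and induction on $\xi$, we have $\psi(z)_\xi=g_\xi$ for all $\xi\in S$. By (a), $x=\varphi(z)$. ∎

### Proof of Theorem B

Let $V\models\mathrm{CH}$, and let $\mathcal W$ be the set of rates of $V$. Choose $\langle w_\xi:\xi<\omega_2\rangle$ so that each block $[\omega_1\cdot\delta,\,\omega_1\cdot(\delta+1))$ lists $\mathcal W$. Force with $\mathbb P_{\omega_2}$, and write $V_\xi$ for the model at stage $\xi$. The forcing is proper and $\omega^\omega$-bounding, preserves cardinals, and makes $\mathfrak c=\aleph_2$. By Theorem C, it suffices to prove (SL) in $V_{\omega_2}$.

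Let $\mathcal B$ be a family of at most $\aleph_1$ Borel sets. Fix $\alpha<\omega_2$ such that each has a code in $V_\alpha$. Choose $\beta=\omega_1\cdot\delta>\alpha$, where $\delta<\omega_2$ has cofinality $\omega_1$.

For $\alpha\le\xi<\beta$ and continuous $\varphi:X_{w_\xi}\to2^\omega$ coded in $V_\xi$, define in the final model
$$K_{\xi,\varphi}=\varphi[\mathrm{box}(g_\xi)].$$
These sets are compact. There are at most $\aleph_1$ of them, by CH in $V_\beta$.

*Each $K_{\xi,\varphi}$ resolves $\mathcal B$.* For $B\in\mathcal B$, the Borel set $\varphi^{-1}[B]$ is coded in $V_\xi$. By Corollary 4.3, it divides $\mathrm{box}(g_\xi)$ into two compact sets. Their images $K_{\xi,\varphi}\cap B$ and $K_{\xi,\varphi}\setminus B$ are therefore both compact.

*The sets $K_{\xi,\varphi}$ cover $2^\omega$.* Work in $V_\beta$. The remaining forcing is an iteration of the kind considered above. The set $\mathcal W$ is still coinitial, because $\mathbb P_\beta$ is $\omega^\omega$-bounding.

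Let $p$ be a condition of the remaining forcing, and let $\dot x$ name an element of $2^\omega$. Apply Lemma 5.2 in $V_\beta$ to obtain $w\in\mathcal W$ and $\varphi$. Since $\mathrm{cf}(\beta)=\omega_1$, the function $\varphi$ is coded at a stage below $\beta$. The rate $w$ occurs cofinally often below $\beta$. So there is $\xi\in[\alpha,\beta)$ such that $w_\xi=w$ and $\varphi$ is coded in $V_\xi$.

The conclusion of Lemma 5.2 holds for every $H$ in $V_\beta$, and in particular for $H=g_\xi$. Thus some extension of $p$ forces $\dot x\in K_{\xi,\varphi}$. By density, these sets cover $2^\omega$ in $V_{\omega_2}$. This proves (SL), and Theorem B. ∎

## 6. What remains open

1. Theorem A does not settle the Brendle–Raghavan question in full. It shows that a model of $\mathfrak b=\mathfrak s=\aleph_1<\mathfrak a$ must satisfy $\mathfrak s<\mathfrak s(\mathfrak{pr})$. I do not know whether that inequality is consistent.
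2. Is $\mathfrak a^+(\aleph_1)=\aleph_1$ consistent with $\mathfrak c>\aleph_2$?

## References

1. U. Abraham, Proper forcing, in *Handbook of Set Theory*, Springer, 2010.
2. J. Baumgartner, Iterated forcing, in *Surveys in Set Theory*, Cambridge Univ. Press, 1983.
3. J. Brendle, O. Guzmán, M. Hrušák, D. Raghavan, *Combinatorial properties of MAD families*.
4. J. Brendle, P. Larson, S. Todorčević, Rectangular axioms, perfect set properties and decomposition, *Bull. Acad. Serbe Sci. Arts, Sci. Math.* 33 (2008).
5. J. Brendle, D. Raghavan, Bounding, splitting, and almost disjointness, *Ann. Pure Appl. Logic* 165 (2014).
6. A. Blass, Combinatorial cardinal characteristics of the continuum, in *Handbook of Set Theory*, Springer, 2010. (General reference for the cardinal invariants used here.)
7. K. Ciesielski, J. Pawlikowski, Uncountable intersections of open sets under CPA$_{\rm prism}$, *Proc. Amer. Math. Soc.* 132 (2004), 3379–3385.
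8. C. Di Prisco, J. Llopis, S. Todorčević, Borel partitions of products of finite sets and the Ackermann function, *J. Combin. Theory Ser. A* 93 (2001).
9. S. Fuchino, S. Geschke, O. Guzmán, L. Soukup, *How to drive our families mad*, arXiv, first version November 2006.
10. O. Guzmán, M. Hrušák, O. Téllez, Restricted MAD families, *J. Symbolic Logic* 85 (2020).
11. M. Hrušák, S. García-Ferreira, Ordering MAD families a la Katětov, *J. Symbolic Logic* 68 (2003).
12. J. Kellner, S. Shelah, *Decisive creatures and large continuum*, arXiv:math/0601083.
13. A. W. Miller, *The hierarchy of $\omega_1$-Borel sets*, arXiv:1107.5022.
14. J. de J. Pelayo-Gómez, *$\mathfrak d=\omega_1$ implies $\mathfrak a=\omega_1$*, arXiv:2610.00639.
15. D. Raghavan, The density zero ideal and the splitting number, *Ann. Pure Appl. Logic* 171 (2020).
16. A. Rosłanowski, S. Shelah, *Norms on possibilities I: forcing with trees and creatures*, Mem. Amer. Math. Soc. 141 (1999).
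17. S. Shelah, On cardinal invariants of the continuum, in *Axiomatic Set Theory*, Contemp. Math. 31, 1984.
18. S. Shelah, J. Zapletal, Ramsey theorems for product of finite sets with submeasures, *Combinatorica* 31 (2011).
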